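\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb A}
\let\C\relax
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{{\mathrm{al}}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\rmP}{\mathrm P}
\DeclareMathOperator{\Aut}{Aut}
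\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}

\title[17T7 in families]{The inverse Galois problem for extensions of $\PSL_2$ by field automorphisms: realizing 17T7 in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transitive group \textsf{17T7}, isomorphic to $\PSL_2(\F_{16})\rtimes C_2$, is the Galois group of a regular extension of $\Q(T)$. Over $\Q$, it occurs infinitely often with any prescribed quadratic subfield, and infinitely often with each possible signature, including the totally real one. Moreover, every finite embedding problem with kernel $\PSL_2(\F_{16})$ over a number field is properly solvable. The fields come from the $2$-torsion of Jacobians of curves with a dihedral action. We also place \textsf{17T7} in infinite families of Galois groups. By counting Hilbert newforms modulo a prime, we show that for every prime $\ell$ and every prime power $m$, the group $\PSL_2(\F_{\ell^n})\rtimes C_m$ occurs over $\Q$ for infinitely many $n$, with $\PGL_2$ possibly replacing $\PSL_2$ when $\ell=3$ and $m$ is odd.
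\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

The Inverse Galois Problem (IGP) does not end when a group has been realized once over $\Q$. One would like a \emph{regular} realization, that is, a Galois extension of $\Q(T)$ with the given group in which $\Q$ is algebraically closed. One would also like to prescribe subfields and the behavior at the real place \cite{Serre,MM}.

For $m\mid n$, let $C_m$ be the subgroup of order $m$ of $\Aut(\F_{\ell^n})$, acting on matrices entry by entry. Van Bommel--Costa--Elkies--Keller--Schiavone--Voight \cite{Source} proved that
\[
\textsf{17T7}=\PSL_2(\F_{16})\rtimes C_2,
\]
which permutes the $17$ points of $\PP^1(\F_{16})$, is a Galois group over $\Q$, and they computed a polynomial with this group. Their fields come from a search through tables of Hilbert modular forms. They are therefore finite in number, and their quadratic subfields are real. The only other transitive group of degree at most $23$ that was then missing, $M_{23}$, has since been realized regularly \cite{M23}. Our first theorem does the same for \textsf{17T7}, and it determines the quadratic subfields and the signatures that occur.

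\begin{thm}\label{thm:17T7}
Let $G=\textup{\textsf{17T7}}$.
\begin{enumerate}[\upshape(a)]
\item $G$ is the Galois group of a regular extension of $\Q(T)$.
\item Every quadratic field $F$, real or imaginary, is contained in infinitely many Galois extensions of $\Q$ with group $G$, linearly disjoint over $F$.
\item A field of degree $17$ with Galois group $G$ has $1$, $5$, or $17$ real places, and each value occurs for infinitely many fields.
\end{enumerate}
\end{thm}

The extension in (a) lies in the $2$-torsion field of the Jacobian of an explicit curve; see \S\ref{sec:regular}. Part (b) is an instance of a statement with no restriction on the quotient group.

\begin{thm}\label{thm:embedding}
Let $k$ be a Hilbertian field of characteristic $0$, for example a number field. Let $M\supseteq k$ be a finite Galois extension, and let
\[
1\to\PSL_2(\F_{16})\to\Gamma\to\Gal(M\,|\,k)\to1
\]
be exact. Then there is a Galois extension $L\supseteq k$ containing $M$ and an isomorphism $\Gal(L\,|\,k)\simeq\Gamma$ compatible with the maps to $\Gal(M\,|\,k)$.
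\end{thm}

We then let the group vary. The construction behind these theorems yields an explicit infinite series, in which \textsf{17T7} is the case $(n,m)=(4,2)$.

\begin{thm}\label{thm:series}
Let $i\geq0$ and $n=4\cdot3^i$. Then $\PSL_2(\F_{2^n})\rtimes C_m$ is a Galois group over $\Q$ for $m=n/4$, $n/2$, and $n$.
\end{thm}

Here $m$ grows with $n$. A different method allows us to keep $m$ fixed, in any characteristic.

\begin{thm}\label{thm:HMF}
Let $\ell$ be a prime and let $m>1$ be a prime power. If $\ell\neq3$ or $m$ is even, then $\PSL_2(\F_{\ell^n})\rtimes C_m$ is a Galois group over $\Q$ for infinitely many multiples $n$ of $m$. If $\ell=3$ and $m$ is odd, then for infinitely many multiples $n$ of $m$ at least one of $\PSL_2(\F_{3^n})\rtimes C_m$ and $\PGL_2(\F_{3^n})\rtimes C_m$ is a Galois group over $\Q$.
\end{thm}

No proof in this article relies on machine computation. We do not reach the expected statement that $\PSL_2(\F_{\ell^n})\rtimes C_m$ occurs for all $\ell$ and all $m\mid n$; Remark~\ref{rmk:limits} explains where our method stops. Our totally real \textsf{17T7}-extensions all contain $\Q(\sqrt5)$. Finally, in Theorem~\ref{thm:17T7}(a) we give equations for the curve, but we have not computed the associated polynomial of degree $17$.

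\subsection{Overview}

For $m=1$, the analogue of Theorem~\ref{thm:HMF} is due to Wiese \cite{Wiese}. We borrow from him, and from Khare--Wintenberger \cite{KW}, the idea of forcing a large image by prescribing inertia at auxiliary primes. For $m>1$ one needs a Hilbert newform over a cyclic field $F$ on which $\Gal(F\,|\,\Q)$ acts, modulo a prime, as a group of automorphisms of the coefficients. This symmetry was studied by Demb\'el\'e--Greenberg--Voight \cite{DGV}, following Gross, and by Demb\'el\'e \cite{Dembele}; it is the hypothesis of the descent criterion of \cite{Source}. Our contribution is an existence proof. For $m$ a power of $p$, we construct a finite set of newforms, of cardinality prime to $p$, that is permuted by a composite of the two Galois actions. An orbit of length prime to $p$ then consists of forms with the required symmetry.

This argument does not determine $n$, so for \textsf{17T7} itself we turn to geometry. The neighboring groups \textsf{17T6} and \textsf{17T8} were realized explicitly by Bosman \cite{Bosman} and Jones--Roberts \cite{JR}. As noted in \cite{Source}, an extension of constants prevents the families of Jones--Roberts from specializing to \textsf{17T7}. We construct a family in which the extension of constants can be chosen freely. We use the real multiplication carried by curves with a dihedral action, as in work of Mestre \cite{Mestre} and Ellenberg \cite{Ellenberg}. Our curves are cyclic covers of degree $15$ of an elliptic curve, made from a $5$-isogeny and a cubic cover with two branch points. They are parametrized by a plane on which $\Out(\PSL_2(\F_{16}))=C_4$ acts \emph{linearly}, so every twist of the parameter space is again a plane. This way of solving embedding problems goes back to Matzat and V\"olklein \cite[Chapter~IV]{MM}, \cite[Chapter~8]{Volklein}.

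The monodromy of cyclic covers has been studied in great generality \cite{DM,Looijenga,Rains}. We need only a hypergeometric case of rank $2$, which we prove directly. The totally real fields require a second family, of unramified covers of genus $2$ curves.

\subsection{Structure of the article}

We prove Theorem~\ref{thm:HMF} in \S\ref{sec:HMF}. In \S\ref{sec:geometry}, which uses only Dickson's theorem from \S\ref{sec:HMF}, we construct the dihedral covers and prove Theorems~\ref{thm:embedding} and~\ref{thm:series}. We specialize to \textsf{17T7} and prove Theorem~\ref{thm:17T7} in \S\ref{sec:17T7}.

\section{Infinite families via Hilbert modular forms}\label{sec:HMF}

In this section we prove Theorem~\ref{thm:HMF}. The main step is the count in Proposition~\ref{prop:count}.

\subsection{Group theory and descent}

For a field $K$, write $K^\al$ for an algebraic closure and $\Gal_K$ for the absolute Galois group.

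\begin{thm}[{Dickson \cite[II.8.27]{Huppert}}]\label{thm:dickson}
A finite subgroup of $\PGL_2(\F_\ell^\al)$ fixes a point of $\PP^1$, or is dihedral, or is isomorphic to $A_4$, $S_4$, or $A_5$, or is conjugate to $\PSL_2(k_0)$ or $\PGL_2(k_0)$ for a finite field $k_0$.
\end{thm}

In the last case, $k_0$ is generated by the values of the class function $u=\tr^2/\det$. An element of $\PGL_2(k_0)$ with $u\neq0$ lies in $\PSL_2(k_0)$ if and only if $u$ is a square in $k_0$. The next lemma is a projective variant of the descent law of \cite{Source}.

\begin{lemma}\label{lem:descent}
Let $F\supseteq\Q$ be cyclic of degree $m$, and let $g\in\Gal_\Q$ restrict to a generator of $\Gal(F\,|\,\Q)$. Let $k\supseteq\F_{\ell^2}$ be a finite field, and let $\tau\in\Aut(k)$ have order $m$. Let $\rho\colon\Gal_F\to\GL_2(k)$ be absolutely irreducible, with determinant the mod $\ell$ cyclotomic character $\varepsilon$, and suppose that
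\begin{equation}\label{eqn:aligned}
\tr\rho(ghg^{-1})=\tau(\tr\rho(h))\qquad\text{for all }h\in\Gal_F.
\end{equation}
Let $H$ be the projective image of $\rho$, and let $L\supseteq F$ be the corresponding $H$-extension. Then $L$ is Galois over $\Q$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item If $H=\PSL_2(k)$, then $\Gal(L\,|\,\Q)\simeq\PSL_2(k)\rtimes C_m$.
\item If $H$ is conjugate over $k^\al$ to $\PGL_2(k_0)$, where $\#k_0\geq4$ and $\tau$ has order $m$ on $k_0$, then $\Gal(L\,|\,\Q)\simeq\PGL_2(k_0)\rtimes C_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brauer--Nesbitt there is a $\tau$-semilinear bijection $J$ of $k^2$ with $J\rho(h)J^{-1}=\rho(ghg^{-1})$. By Schur's lemma, $J^m=e\rho(g^m)$ with $e\in k^\times$. Since $J$ commutes with $J^m$ and with $\rho(g^m)$, we have $\tau(e)=e$. The norm from $k$ to the fixed field of $\tau$ is surjective, so after rescaling $J$ we have $e=1$. Then $g\mapsto J$ extends $\rho$ to a semilinear representation $\widetilde\rho$ of $\Gal_\Q$. The resulting map $\Gal_\Q\to\PGL_2(k)\rtimes\langle\tau\rangle$ has kernel $\Gal_L$, so $L$ is Galois over $\Q$.

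The semilinear representation $\bigwedge^2\widetilde\rho\otimes\varepsilon^{-1}$ factors through $\Gal(F\,|\,\Q)\simeq\langle\tau\rangle$, so it has a nonzero fixed vector by Hilbert's Theorem~90. In a suitable basis, the linear parts of $\widetilde\rho$ therefore have determinants in $\F_\ell^\times\subseteq k^{\times2}$. Thus $\Gal(L\,|\,\Q)\leq\PSL_2(k)\rtimes\langle\tau\rangle$, and comparing orders gives (a).

In (b), conjugation maps $\Gal(L\,|\,\Q)$ to $\Aut(H)\simeq\PGL_2(k_0)\rtimes\Aut(k_0)$. Since $u(JxJ^{-1})=\tau(u(x))$ for $x\in H$, the image of $g$ in $\Aut(k_0)$ is the restriction of $\tau$, which has order $m$. So the map is injective with image $\PGL_2(k_0)\rtimes C_m$.
\end{proof}

\subsection{A zeta value}

For the rest of this section, fix $\ell$ and $m=p^a>1$ with $p$ prime; we allow $\ell=p$. Let $F$ be the subfield of degree $m$ of the cyclotomic $\Z_p$-extension of $\Q$. It is totally real, cyclic, totally ramified at $p$, and unramified elsewhere. Let $\kappa=5$ if $p=2$, and let $\kappa>1$ be a primitive root modulo $p^2$ otherwise. Then $\kappa$ generates the quotient $\Gal(F\,|\,\Q)$ of $\Z_p^\times$.

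\begin{lemma}\label{lem:zeta}
The rational number $2^{-m}(\kappa^{2m}-1)\zeta_F(-1)$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
Consider the regularized Bernoulli measure on $\Z_p^\times$, defined by
\[
\mu(x+p^j\Z_p)=B_1(\{x/p^j\})-\kappa B_1(\{\kappa^{-1}x/p^j\}),
\]
where $\kappa^{-1}$ is taken modulo $p^j$. It has values in $\Z_p$ and satisfies $\mu(-U)=-\mu(U)$. For a primitive character $\chi$ of $p$-power conductor we have \cite[Chapter~2, \S2]{Lang}
\[
\int_{\Z_p^\times}\chi(x)x\,d\mu(x)=-(1-\chi(\kappa)\kappa^2)(1-\chi(p)p)L(-1,\chi).
\]
Let $\chi$ run over the characters of $\Gal(F\,|\,\Q)$. They are even, so the integral equals $2I_\chi$, where $I_\chi$ is the integral over a compact open set of representatives for $\Z_p^\times/\{\pm1\}$. They have $p$-power order, so $I_\chi\equiv I_1$ modulo the maximal ideal of $\Z_p[\mu_m]$. Now $I_1=(1-\kappa^2)(1-p)/24$ is a $p$-adic unit, by the choice of $\kappa$. Hence so is
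\[
\prod_\chi I_\chi=\pm2^{-m}(\kappa^{2m}-1)(1-p)\zeta_F(-1).\qedhere
\]
\end{proof}

\subsection{Auxiliary primes}\label{sec:aux}

We first choose a Galois-stable set $\calP$ of primes of $F$.
\begin{itemize}
\item If $p=2$, let $\calP$ consist of the prime above $2$.
\item If $p$ is odd and $\ell\leq3$, let $\calP$ be empty.
\item If $p$ is odd and $\ell\geq5$, choose two distinct primes $v_1,v_2$ that split completely in $F$, are quadratic nonresidues modulo $\ell$, and satisfy $v_i\not\equiv-1\pmod\ell$ and $v_i\not\equiv1\pmod p$. They exist by Dirichlet's theorem, since splitting in $F$ puts no condition on the class of $v_i$ in $\F_p^\times$. Let $\calP$ consist of the $2m$ primes above $v_1$ and $v_2$.
\end{itemize}
In each case $m+1+\#\calP$ is even. Let $\calS$ be the set of rational primes that divide $6p\ell$ or lie below $\calP$. Choose $b$ such that $F\subseteq\Q(\mu_{p^b})$ and $p^b\nmid\kappa^{2m}-1$. Let $\Omega$ be the compositum of $\Q(\mu_{p^b})$ and all quadratic extensions of $F$ that are unramified at the finite primes not above $\calS$. Then $\Omega$ is a number field, Galois over $\Q$, abelian over $F$, and unramified outside $\calS$.

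Fix a prime $s'\notin\calS$, and let $j$ be a large multiple of $s'-1$; in particular $j$ is even. By Zsigmondy's theorem there is a prime $s$ modulo which $\ell$ has order $2mj$. Since $j$ is large, $s>5$ and $s\notin\calS\cup\{s'\}$. Choose an element of $\Gal(\Omega\,|\,\Q)$ that acts on $\mu_{p^b}$ by $\kappa$. As $\Omega$ is linearly disjoint from $\Q(\mu_{ss'})$, the Chebotarev density theorem gives distinct primes $r,r'\notin\calS\cup\{s,s'\}$, both with Frobenius conjugate to this element, such that
\begin{equation}\label{eqn:rr}
r\equiv\ell^j\pmod s,\qquad r'\equiv1\equiv\ell^j\pmod{s'}.
\end{equation}
Both primes are inert in $F$, with the same Frobenius $\sigma$, a generator of $\Gal(F\,|\,\Q)$. We regard them also as primes of $F$, with norms $Q=r^m$ and $Q'=(r')^m$. We have
\begin{equation}\label{eqn:QQ}
Q\equiv-1\pmod s,\qquad Q'\equiv1\pmod{s'},\qquad Q\equiv Q'\equiv\kappa^m\pmod{p^b}.
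\end{equation}
By construction,
\begin{equation}\label{eqn:same}
\text{$r$ is inert in a quadratic extension of $F$ inside $\Omega$ if and only if $r'$ is.}
\end{equation}

\subsection{Counting newforms}

Choose a character $\theta$ of $\F_{Q^2}^\times/\F_Q^\times$ of order $s$ and a character $\theta'$ of $\F_{Q'}^\times$ of order $s'$. Let $\calX$ be the set of cuspidal automorphic representations $\pi$ of $\PGL_2$ over $F$ of parallel weight $2$ such that:
\begin{enumerate}[(i)]
\item $\pi_r$ is the supercuspidal representation of depth zero induced from the cuspidal representation of $\PGL_2(\F_Q)$ attached to $\{\theta,\theta^{-1}\}$;
\item $\pi_{r'}$ is a principal series whose two characters restrict to $\theta'$ and $\theta'^{-1}$ on the units;
\item $\pi_\frakp$ is the Steinberg representation for $\frakp\in\calP$; and
\item $\pi$ is unramified at all other finite primes.
\end{enumerate}

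\begin{prop}\label{prop:count}
We have
\[
\#\calX=2^{1-m}\,|\zeta_F(-1)|\,(Q-1)(Q'+1)\prod_{\frakp\in\calP}\frac{\Nm\frakp-1}{2},
\]
and this integer is prime to $p$.
\end{prop}

\begin{proof}
Let $B$ be the totally definite quaternion algebra over $F$ ramified at the finite primes in $\calP\cup\{r\}$. Let $\rmP B^\times$ be its multiplicative group modulo the center, and let $\rmP\widehat B^\times$ be the group of finite adelic points of $\rmP B^\times$. Let $U=\prod U_\frakp$, where $U_\frakp=\rmP B_\frakp^\times$ at ramified primes and $U_\frakp=\PGL_2(\Z_{F,\frakp})$ elsewhere.

The group $U_r$ has the dihedral quotient $(\F_{Q^2}^\times/\F_Q^\times)\rtimes\Z/2\Z$. Let $\Theta$ be its $2$-dimensional representation induced from $\theta$. Let $\Theta'$ be the $(Q'+1)$-dimensional representation of $U_{r'}$ inflated from the principal series of $\PGL_2(\F_{Q'})$ attached to $(\theta',\theta'^{-1})$. View $W=\Theta\otimes\Theta'$ as a representation of $U$; it is self-dual.

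Under the local Jacquet--Langlands correspondence, (i) corresponds to $\Theta$ and (iii) to the trivial representation \cite[Chapter~13]{BH}. An irreducible representation of $\PGL_2(F_{r'})$ contains $\Theta'$ if and only if it is as in (ii), and then it does so once. No one-dimensional automorphic representation contains $W$. The global correspondence and multiplicity one \cite{JL} therefore show that $\#\calX$ is the dimension of the space of $U$-equivariant functions $\rmP B^\times\backslash\rmP\widehat B^\times\to W$. Thus
\begin{equation}\label{eqn:trace}
\#\calX=\sum_x\frac1{\#\Gamma_x}\sum_{\gamma\in\Gamma_x}\tr(x^{-1}\gamma x\mid W),
\end{equation}
where $x$ runs over $\rmP B^\times\backslash\rmP\widehat B^\times/U$ and $\Gamma_x=\rmP B^\times\cap xUx^{-1}$ is finite.

We claim that the terms with $\gamma\neq1$ vanish. Let $\gamma$ have order $e>1$, and lift it to $B^\times$. The valuation of $\nrd\gamma$ is even outside $\calP\cup\{r\}$. If it is odd at $r$, then $\gamma$ maps to a reflection in the dihedral group, and its trace on $\Theta$ is zero. Suppose that it is even at $r$. If $e=2$, then $F(\gamma)=F(\sqrt{-\nrd\gamma})$ is unramified outside $\calS$. If $e>2$, then $\gamma/\overline\gamma$ is a primitive $e$th root of unity $\zeta_e$, so $F(\gamma)=F(\zeta_e)$ and $\zeta_e+\zeta_e^{-1}\in F$. Since $F$ is unramified outside $p$, every prime factor of $e$ then divides $6p$.

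In both cases $F(\gamma)\subseteq\Omega$ and $r'\nmid e$. As $F(\gamma)$ embeds in $B$, the prime $r$ is inert in $F(\gamma)$, and by \eqref{eqn:same} so is $r'$. The image of $x^{-1}\gamma x$ in $\PGL_2(\F_{Q'})$ still has order $e$, so it has distinct eigenvalues. By Hensel's lemma they do not lie in $\F_{Q'}$. This element therefore has no fixed point on $\PP^1(\F_{Q'})$, and its trace on $\Theta'$ is zero. This proves the claim.

By Eichler's mass formula \cite[Chapter~26]{Voight}, a maximal order of $B$ has mass
\[
2^{1-m}|\zeta_F(-1)|\,h_F\prod_{\frakp\in\calP\cup\{r\}}(\Nm\frakp-1),
\]
where $h_F$ is the class number. Dividing by the adelic center removes the factor $h_F$. At each ramified prime, $U_\frakp$ contains the image of the units of the maximal order with index $2$. Hence
\[
\sum_x\frac1{\#\Gamma_x}=2^{1-m}|\zeta_F(-1)|\prod_{\frakp\in\calP\cup\{r\}}\frac{\Nm\frakp-1}{2}.
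\]
Multiplying by $\dim W=2(Q'+1)$ gives the formula.

By \eqref{eqn:QQ} and the choice of $b$, the integers $(Q-1)(Q'+1)$ and $\kappa^{2m}-1$ have the same $p$-adic valuation. The product over $\calP$ equals $1/2$ if $p=2$, and it is a $p$-adic unit if $p$ is odd. Lemma~\ref{lem:zeta} now shows that $p\nmid\#\calX$.
\end{proof}

Fix a prime $\lambda$ of $\Q^\al\subseteq\C$ above $\ell$, and write $a_\frakp(\pi)$ for the Hecke eigenvalues of $\pi$.

\begin{prop}\label{prop:orbit}
There exist $\pi\in\calX$ and $d\geq1$ prime to $p$ such that
\[
a_{\sigma^d(\frakp)}(\pi)\equiv a_\frakp(\pi)^{\ell^{jd}}\pmod\lambda
\]
for all $\frakp\notin\calP\cup\{r,r'\}$.
\end{prop}

\begin{proof}
Choose $\alpha\in\Aut(\C)$ that preserves $\lambda$ and induces $x\mapsto x^{\ell^j}$ on its residue field. On cuspidal representations of parallel weight $2$ we have the commuting operations $\pi\mapsto{}^\alpha\pi$ and $\pi\mapsto\pi\circ\sigma$, with
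\[
a_\frakp({}^\alpha\pi)=\alpha(a_\frakp(\pi)),\qquad a_\frakp(\pi\circ\sigma)=a_{\sigma(\frakp)}(\pi).
\]
Both preserve conditions (iii) and (iv). In (i) and (ii), the first replaces $(\theta,\theta')$ by $(\theta^{\ell^j},\theta'^{\ell^j})$. The second replaces it by $(\theta^r,\theta'^{r'})$, because $\sigma$ is the Frobenius at both $r$ and $r'$. By \eqref{eqn:rr} these pairs are equal. Hence $\pi\mapsto{}^\alpha\pi\circ\sigma^{-1}$ is a permutation of $\calX$. By Proposition~\ref{prop:count} it has an orbit of some length $d$ prime to $p$. Any $\pi$ in this orbit satisfies ${}^{\alpha^d}\pi\simeq\pi\circ\sigma^d$.
\end{proof}

\subsection{Large image}

Take $\pi$ and $d$ as in Proposition~\ref{prop:orbit}. Since $\pi_r$ is supercuspidal, Carayol's theorem \cite{Carayol} applies. It attaches to $\pi$ a $2$-dimensional $\lambda$-adic representation of $\Gal_F$ that matches $\pi_\frakp$ under the local Langlands correspondence at every $\frakp\nmid\ell$. Let $\rho\colon\Gal_F\to\GL_2(\F_\ell^\al)$ be its semisimplified reduction. Then $\det\rho=\varepsilon$, and at primes not dividing $\ell$ we have the following.
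\begin{itemize}
\item Outside $\calP\cup\{r,r'\}$, the representation is unramified, and Frobenius at $\frakp$ has trace $a_\frakp(\pi)\bmod\lambda$.
\item At $r$, inertia acts tamely through a character of order $s$ and its inverse. The same holds at $r'$, with $s'$ in place of $s$.
\item At $\frakp\in\calP$, inertia acts unipotently, and Frobenius elements have trace $\pm(1+\Nm\frakp)$.
\end{itemize}
Let $H$ be the projective image of $\rho$.

\begin{lemma}\label{lem:large}
The group $H$ is conjugate to $\PSL_2(k_0)$ or $\PGL_2(k_0)$ for a finite field $k_0\supseteq\F_{\ell^{mj}}$.
\end{lemma}

\begin{proof}
Let $x,x'\in H$ generate the images of inertia at $r,r'$. They have the odd orders $s,s'$. Conjugation by Frobenius raises tame inertia to the power of the norm. By \eqref{eqn:QQ}, a Frobenius element at $r$ therefore inverts $x$, and one at $r'$ centralizes $x'$.

If $H$ fixed a point of $\PP^1$, the ratio of the eigenvalues would be a character of $H$ taking a value of order $s$ at $x$. This is impossible since $x$ is conjugate to $x^{-1}$. The groups $A_4,S_4,A_5$ are excluded because $s>5$. Suppose that $H$ is dihedral, and let $M\supseteq F$ be the quadratic extension cut out by its cyclic subgroup of index $2$. This subgroup contains $x$ and $x'$, so $M\subseteq\Omega$. But $r$ is inert in $M$ and $r'$ is split, contradicting \eqref{eqn:same}.

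Theorem~\ref{thm:dickson} now gives the first assertion. Finally, $k_0$ contains $u(x)=\zeta+2+\zeta^{-1}$ for a primitive $s$th root of unity $\zeta$. This element has degree $mj$ over $\F_\ell$, since $\ell$ has order $mj$ in $(\Z/s\Z)^\times/\{\pm1\}$.
\end{proof}

\subsection{Application to the IGP}

\begin{proof}[Proof of Theorem~\ref{thm:HMF}]
Let $k\supseteq k_0$ be the finite field generated by the traces of $\rho$. We may conjugate $\rho$ into $\GL_2(k)$. Let $\tau$ be the automorphism $x\mapsto x^{\ell^{jd}}$ of $k$, and let $g\in\Gal_\Q$ lift the generator $\sigma^d$ of $\Gal(F\,|\,\Q)$. Proposition~\ref{prop:orbit} and the Chebotarev density theorem give \eqref{eqn:aligned}. Since $g^m\in\Gal_F$, it follows that $\tau^m=1$. Therefore
\begin{equation}\label{eqn:fields}
\F_{\ell^{mj}}\subseteq k_0\subseteq k\subseteq\F_{\ell^{mjd}}.
\end{equation}
As $d$ is prime to $m$, the automorphism $\tau$ has order exactly $m$ on both $k_0$ and $k$. So Lemma~\ref{lem:descent} applies, and the field $L$ defined there is Galois over $\Q$.

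Since $j$ is even, the values of $\det\rho$ are squares in $k_0$. Hence $H\leq\PSL_2(k)$, and $k$ is generated over $k_0$ by the square roots of the values of $u$. Thus $[k:k_0]\leq2$. If $k=k_0$, then $H=\PSL_2(k)$ by comparing orders, and
\[
\Gal(L\,|\,\Q)\simeq\PSL_2(k_0)\rtimes C_m.
\]

Suppose that $k\neq k_0$. Then $u$ takes a value that is not a square in $k_0$, so $\ell$ is odd and $H$ is conjugate to $\PGL_2(k_0)$. Also $d$ is even by \eqref{eqn:fields}, so $p$ is odd. We show that $\ell=3$.

Assume that $\ell\geq5$. Let $M\supseteq F$ be cut out by the characteristic subgroup $\PSL_2(k_0)$ of $H$. Then $M$ is Galois over $\Q$, and it is cyclic of degree $2m$ since $m$ is odd. Away from $\ell$, inertia groups have odd order in $H$. So the quadratic subfield of $M$ is unramified outside $\ell$, and it is the one contained in $\Q(\mu_\ell)$. By the choice of $v_1$, a prime $\frakp\mid v_1$ of $F$ is inert in $M$. On the other hand, a Frobenius element at $\frakp$ has $u=(1+v_1)^2/v_1\in\F_\ell^\times$. This is a nonzero square in $k_0$, so the element lies in $\PSL_2(k_0)$, a contradiction.

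Thus $k\neq k_0$ can occur only for $\ell=3$ and $m$ odd, and then $\Gal(L\,|\,\Q)\simeq\PGL_2(k_0)\rtimes C_m$ by Lemma~\ref{lem:descent}(b). In all cases $n=[k_0:\F_\ell]$ is a multiple of $mj$, and $j$ was arbitrarily large.
\end{proof}

\begin{remark}\label{rmk:limits}
By \eqref{eqn:fields}, the exponent $n$ has the same $p$-part as $mj$, but the proof does not determine $n$. The restriction to prime powers is needed in Proposition~\ref{prop:orbit}: a permutation of a set of cardinality prime to $6$, say, need not have an orbit of length prime to $6$.
\end{remark}

\section{Geometric approach}\label{sec:geometry}

In this section we construct representations with a prescribed coefficient field from curves with a dihedral action. The main result is Proposition~\ref{prop:twist}.

\subsection{Notation}

Fix $i\geq0$ and put
\[
\nu=3^{i+1},\qquad N=5\nu,\qquad n=4\cdot3^i,\qquad q=2^n.
\]
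For \textsf{17T7} we need only $i=0$, where $N=15$ and $q=16$. Let $S=\PSL_2(\F_q)=\PGL_2(\F_q)$, so that $\Aut(S)=S\rtimes C_n$.

The group $(\Z/N\Z)^\times$ has order $2n$. The class of $2$ has order $n$, and $-1$ is not a power of $2$, even modulo $15$. Hence $2$ generates $(\Z/N\Z)^\times/\{\pm1\}$. We identify this group with $C_n=\Aut(\F_q)$ by sending $2$ to the squaring map. Note that if $\gamma\in\F_q^\times$ has order $N$, then $\gamma+\gamma^{-1}$ generates $\F_q$.

\subsection{Dihedral covers}

Let $K$ be a field of characteristic $0$. By a \emph{dihedral cover} over $K$ we mean a smooth, projective, geometrically connected curve $Y$ over $K$, together with a $\Gal_K$-stable cyclic group $A\leq\Aut(Y_{K^\al})$ of order $N$ and an involution $\iota$ of $Y$ over $K$ that inverts $A$. We require that the complement $X^\circ$ of the branch points in $X=Y/A$ have Euler characteristic $-2$.

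A faithful character $\psi\colon A\to\F_q^\times$ defines a local system $\calL$ of rank one on $X^\circ_{K^\al}$. It is nontrivial, with nontrivial monodromy around each branch point. Hence its cohomology is concentrated in degree $1$, where it has dimension $2$ and equals the $\psi$-eigenspace of $H^1(Y_{K^\al},\F_q)$.

Let $a$ generate $A$, and let $\Phi_N$ be the cyclotomic polynomial. The pair $(\psi,\psi^{-1})$ identifies $\F_2[A]/(\Phi_N(a))$ with $\F_q\times\F_q$, and $\iota$ exchanges the factors. Therefore
\[
V=\{x\in H^1(Y_{K^\al},\F_2):\Phi_N(a)x=0,\ \iota x=x\}
\]
is a vector space over the diagonal $\F_q$, and projection to the first factor gives
\begin{equation}\label{eqn:V}
V\simeq H^1(X^\circ_{K^\al},\calL).
\end{equation}
An element of $\Gal_K$ that acts on $A$ by $\pm2^e$ acts on $V$ semilinearly with respect to $x\mapsto x^{2^e}$. The action on $\PP(V)$ thus gives a homomorphism
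\[
\rho_Y\colon\Gal_K\to S\rtimes C_n
\]
\emph{whose projection to $C_n$ is the character of $\Gal_K$ on $A$, modulo $\pm1$}. The field cut out by $\rho_Y$ lies in the $2$-torsion field of the Jacobian of $Y$.

The isomorphism \eqref{eqn:V} respects those Galois elements, and those monodromy transformations in a family, that commute with $A$. So in a complex family with constant $A$, the monodromy on $\PP(V)$ can be computed topologically: a mapping class of $X^\circ$ that preserves the isomorphism class of $\calL$ acts on $H^1(X^\circ,\calL)$, and this action is well defined up to scalars.

\subsection{Large monodromy}

Suppose that we cut $X^\circ(\C)$ along disjoint simple closed curves on which $\calL$ is nontrivial, obtaining a surface $\Sigma$. A nontrivial local system of rank one on an annulus has no cohomology. By Mayer--Vietoris, restriction is therefore an isomorphism
\begin{equation}\label{eqn:cut}
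H^1(X^\circ,\calL)\xrightarrow{\ \sim\ }H^1(\Sigma,\calL).
\end{equation}
In both of our families, $\Sigma$ will be a sphere with four punctures.

\begin{lemma}\label{lem:sphere}
Let $\Sigma$ be a sphere with four punctures, and let $\calL$ have local monodromies $\alpha,\beta,\alpha^{-1},\beta^{-1}\in\F_q^\times$. Suppose that $\alpha,\beta,\alpha\beta,\alpha\beta^{-1}$ are all different from $1$, and that one of the last two has order $N$. Then the pure mapping class group of $\Sigma$ acts on $\PP H^1(\Sigma,\calL)$ through the full group $S$, and so does its commutator subgroup.
\end{lemma}

\begin{proof}
Choose loops $g_1,\dots,g_4$ around the punctures, in the given order, with $g_1g_2g_3g_4=1$. A cocycle is an action of $\pi_1(\Sigma)$ on the affine line in which each $g_e$ is a homothety with the prescribed ratio and some center $x_e$. Any three centers may be chosen freely, and they determine the fourth. Cohomology classes are such configurations up to translation. If three centers coincide, then all four do, and the class is zero.

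The Dehn twist $T$ about $g_1g_2$ conjugates $g_1,g_2$ by $g_1g_2$ and fixes $g_3,g_4$. On the line $x_1=x_2$ it acts trivially. On the line $x_3=x_4$, the element $g_1g_2$ is the homothety with center $x_3$ and ratio $\alpha\beta$, so $T$ acts by $\alpha\beta$. Likewise, the twist $T'$ about $g_2g_3$ has the eigenlines $x_2=x_3$ and $x_1=x_4$, with eigenvalues $1$ and $\beta\alpha^{-1}$. A class on an eigenline of $T$ and on one of $T'$ has three equal centers, so it is zero.

Thus $T$ and $T'$ are nontrivial elements of $S$ of odd order with no common fixed point on $\PP^1$. In a dihedral group they would lie in one cyclic subgroup and so have the same fixed points. One of them has order $N\geq15$, and its value of $u$ generates $\F_q$. By Theorem~\ref{thm:dickson}, they generate $S$. The last assertion holds because $S$ is perfect.
\end{proof}

We will use the fact that this mapping class group is generated by pushing one puncture along loops that avoid the other three; this follows from the Birman exact sequence \cite[\S4.2]{FM}.

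\subsection{Covers of elliptic curves}

Let $E'$ be an elliptic curve over $K$, let $C\leq E'(K^\al)$ be a Galois-stable subgroup of order $5$, and let $R\in E'(K)$ satisfy $2\nu R\notin C$. There is a unique $h_R\in K(E')$ with
\[
\operatorname{div}h_R=(\nu R)-(-\nu R)+\nu\cdot(-R)-\nu\cdot(R),\qquad h_R(O)=1.
\]
By uniqueness, $h_R(-Z)=h_R(Z)^{-1}$. Let $Y=Y(E',C,R)$ be the smooth projective model of
\begin{equation}\label{eqn:Y}
w^\nu=\prod_{P\in C}h_R(Z+P),\qquad Z\in E'.
\end{equation}
The group $A=C\times\mu_\nu$ acts by $(Z,w)\mapsto(Z+P,\zeta w)$, and it is inverted by $\iota(Z,w)=(-Z,w^{-1})$. The quotient is $E=E'/C$. Let $\overline R$ be the image of $R$ in $E$. As a function on $E$, the right side of \eqref{eqn:Y} has order $\pm1$ modulo $\nu$ at the two distinct points $\pm\nu\overline R$, and order divisible by $\nu$ elsewhere. So $Y$ is geometrically connected, and $Y\to E$ is branched at exactly these two points, with inertia group $\mu_\nu$. Hence $Y$ is a dihedral cover.

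\begin{prop}\label{prop:monodromy}
Fix $E'$ and $C$ over $\C$. The family $Y(E',C,R)$ over $U=\{R\in E':2\nu R\notin C\}$ has monodromy group $S$ on $\PP(V)$.
\end{prop}

\begin{proof}
After translating by $\nu\overline R$, we have $X^\circ=E\smallsetminus\{O,x\}$ with $x=2\nu\overline R$. The map $R\mapsto x$ is an abelian covering $U\to E\smallsetminus\{O\}$. Hence every loop in the commutator subgroup of $\pi_1(E\smallsetminus\{O\},x)$ lifts to a loop in $U$. The monodromy of the lift is the mapping class that pushes $x$ along the given loop.

Since $E'\to E$ is connected and unramified, there is a nonseparating simple closed curve $\delta\subseteq X^\circ$ along which the monodromy $\alpha$ of $\calL$ has order divisible by $5$. Then $\Sigma=X^\circ\smallsetminus\delta$ is a sphere with four punctures, with local monodromies $\alpha^{\pm1},\beta^{\pm1}$, where $\beta$ has order $\nu$. Both $\alpha\beta$ and $\alpha\beta^{-1}$ have order divisible by $5$. Their ratio $\beta^2$ has order $\nu$, so one of them has order $N$. By Lemma~\ref{lem:sphere} and \eqref{eqn:cut}, the commutators of loops that avoid $\delta$ already generate $S$.
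\end{proof}

\subsection{A linear parameter space}

In the plane with coordinates $(a,b)$, consider the pencil of cubics
\begin{equation}\label{eqn:pencil}
E'_t\colon\quad b\bigl((a-b)^2-1\bigr)=t\,a\bigl((a+b)^2-1\bigr).
\end{equation}
Its base points in $\PP^2$ are the five points of
\[
C=\{(0,0),\ (\pm1,0),\ (0,\pm1)\}.
\]
At each of them, one of the two sides of \eqref{eqn:pencil} defines a smooth curve. So the general member is smooth, by Bertini's theorem. The equation is odd, so $O=(0,0)$ is a flex. We take it as the origin, and then negation is $(a,b)\mapsto(-a,-b)$.

Let $P=(1,0)$. On a smooth member, the line $a+b=1$ cuts out the divisor $2\cdot(1,0)+(0,1)$, and the line $a-b=1$ cuts out $2\cdot(0,-1)+(1,0)$. Hence $2P=(0,-1)$ and $5P=O$, so $C$ is the subgroup generated by $P$. The rotation
\begin{equation}\label{eqn:rotation}
(a,b)\mapsto(b,-a)
\end{equation}
maps $E'_t$ to $E'_{-1/t}$, fixes $O$, and acts on $C$ as multiplication by $2$.

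\begin{prop}\label{prop:twist}
Let $k$ be a field of characteristic $0$, and let $\omega\colon\Gal_k\to(\Z/5\Z)^\times$ be a character. There is a triple $(E',C,R)$ over the rational function field $k(t_1,t_2)$ such that Galois acts on $C$ through $\omega$, and such that $Y=Y(E',C,R)$ satisfies
\[
\rho_Y(\Gal_{k^\al(t_1,t_2)})=S.
\]
\end{prop}

\begin{proof}
To a general point $R\in\A^2$, attach the member $E'$ of \eqref{eqn:pencil} through $R$, with its subgroup $C$. This gives a family of triples, and of dihedral covers, over a dense open subset of $\A^2_\Q$. Its geometric monodromy group lies in $S$, because $A$ is geometrically constant. By Proposition~\ref{prop:monodromy}, the restriction of the family to a general member of the pencil already has monodromy group $S$. The geometric monodromy group is the same over every algebraically closed field of characteristic $0$. This settles the case $\omega=1$.

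In general, let $(\Z/5\Z)^\times$ act on $\A^2$, with $2$ acting by \eqref{eqn:rotation}. The diagonal action preserves the total space $\{(R,Z):Z\in E'\}$ of the family of elliptic curves. It preserves the sections $Z=O$ and $Z=R$, and it permutes the sections in $C$ by multiplication. Twisting by $\omega$ therefore gives a triple over the function field of a $k$-form of $\A^2$, and Galois acts on its subgroup $C$ through $\omega$. The action on $\A^2$ is linear, so this form is isomorphic to $\A^2_k$ by Hilbert's Theorem~90. Over $k^\al$ nothing has changed.
\end{proof}

\subsection{Application to embedding problems}\label{sec:embedding}

Let $\varepsilon_\nu$ be the mod $\nu$ cyclotomic character, and regard $\varepsilon_3$ as having values $\pm1$. Choosing representatives congruent to $1$ modulo $3$, we write
\[
C_n=(\Z/N\Z)^\times/\{\pm1\}\simeq(\Z/5\Z)^\times\times\{x\in(\Z/\nu\Z)^\times:x\equiv1\bmod3\}.
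\]
The factors have orders $4$ and $3^i$. In Proposition~\ref{prop:twist}, the projection of $\rho_Y$ to $C_n$ is $(\varepsilon_3\omega,\varepsilon_3\varepsilon_\nu)$.

Now let $k$ be Hilbertian, let $\chi\colon\Gal_k\to(\Z/5\Z)^\times$ be any character, and take $\omega=\varepsilon_3\chi$. Let $M\supseteq k$ be a finite Galois extension such that $\chi$ and $\varepsilon_3\varepsilon_\nu$ are trivial on $\Gal_M$. Then $\rho_Y(\Gal_{M(t_1,t_2)})=S$. By Hilbert irreducibility, we can specialize $t_1,t_2$ in $k$ so as to preserve this image \cite[Chapters~12--13]{FJ}. We obtain
\begin{equation}\label{eqn:lift}
\rho\colon\Gal_k\to S\rtimes C_n\quad\text{lifting }(\chi,\varepsilon_3\varepsilon_\nu),\qquad\text{with }\rho(\Gal_M)=S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Take $i=0$, so that $\Out(S)=C_4\simeq(\Z/5\Z)^\times$. The given sequence defines a homomorphism $\Gal(M\,|\,k)\to\Out(S)$; let $\chi$ be its inflation to $\Gal_k$. Since $S$ has trivial center,
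\[
\Gamma\simeq\Aut(S)\times_{\Out(S)}\Gal(M\,|\,k).
\]
Together with restriction to $M$, the map \eqref{eqn:lift} gives a homomorphism $\Gal_k\to\Gamma$. It is surjective because $\rho(\Gal_M)=S$. Let $L$ be the fixed field of its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Take $k=\Q$. The character $\varepsilon_3\varepsilon_\nu$ has order $3^i=n/4$. If $\chi$ has order $e\in\{1,2,4\}$, then the image of \eqref{eqn:lift} is $S\rtimes C_{en/4}$.
\end{proof}

\section{The group 17T7}\label{sec:17T7}

In this section we prove Theorem~\ref{thm:17T7}. From now on $\nu=3$, $N=15$, $S=\PSL_2(\F_{16})$, and $G=S\rtimes C_2$.

\subsection{A regular realization}\label{sec:regular}

We will make two uses of the elliptic curve
\begin{equation}\label{eqn:E0}
E_0\colon y^2=f(x),\qquad f(x)=4x^3+5(x-1)^2.
\end{equation}
The identities
\[
f(x)-(3x-1)^2=4(x-1)^2(x+1),\qquad f(x)-(3-x)^2=4(x+1)^2(x-1)
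\]
show that $P=(1,2)$ satisfies $2P=(-1,4)$ and $4P=-P$. So $P$ has order $5$. The point $(0,\sqrt5)$ is a flex, so it has order $3$. (This is one of the curves over $\Q$ known to acquire a point of order $15$ over a quadratic field \cite{Najman}.)

Over $\Q(T)$, let $E'$ be the twist $f(T)y^2=f(x)$. Let $C$ consist of $O$ and the points with $x=\pm1$, and let $R=(T,1)$. Let
\[
\eta(x)=1+\frac{f'(T)}{2f(T)}(x-T)+\frac{2f(T)f''(T)-f'(T)^2}{8f(T)^2}(x-T)^2
\]
be the Taylor polynomial of $y$ at $R$ of degree $2$. Then $\eta(x)-y$ has divisor $3\cdot(R)+(-3R)-4\cdot(O)$. Hence $Y=Y(E',C,R)$ is the curve
\begin{equation}\label{eqn:explicit}
w^3=\prod_{P'\in C}h_R(Z+P'),\qquad h_R=\frac{\eta(x)+y}{\eta(x)-y}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:17T7}\textup{(a)}]
Galois acts on $C$ and on $\mu_3$ through the quadratic characters of $\sqrt{f(T)}$ and $\sqrt{-3}$. So the projection of $\rho_Y$ to $C_4$ is the quadratic character of $\sqrt{-3f(T)}$, and $\rho_Y$ takes values in $G$. This character remains nontrivial over $\C(T)$. Over $\C(T,\sqrt{f(T)})=\C(E_0)$, the curve $E'$ becomes $E_0$ and $R$ becomes its generic point, so there the image is $S$ by Proposition~\ref{prop:monodromy}. Thus $\rho_Y$ has image $G$ over both $\Q(T)$ and $\C(T)$, and it cuts out a regular $G$-extension.
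\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:17T7}\textup{(b)}]
Apply \eqref{eqn:lift} with $k=\Q$ and $\chi$ the quadratic character of $F$. For every finite Galois extension $M$ of $\Q$ containing $F$, we obtain a $G$-extension $L$ of $\Q$ with $L^S=F$ and $L\cap M=F$. Now iterate, taking for $M$ the compositum of the fields already constructed.
\end{proof}

\subsection{Complex conjugation}\label{sec:real}

An involution in $S$ is unipotent, so it fixes one point of $\PP^1(\F_{16})$. An involution in $G\smallsetminus S$ lifts to a semilinear involution of $\F_{16}^2$, since the norm to $\F_4$ is surjective. By Hilbert's Theorem~90, its fixed points form a copy of $\PP^1(\F_4)$. So a field of degree $17$ with group $G$ has $1$, $5$, or $17$ real places. It has $5$ exactly when the quadratic subfield of its Galois closure is imaginary. The remaining two cases are distinguished by an application of Smith theory.

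\begin{lemma}\label{lem:real}
Let $Y$ be a dihedral cover over $\R$ such that complex conjugation $c$ acts trivially on $A$. Then $\rho_Y(c)=1$ if and only if $\calL$ is trivial on some connected component of $X^\circ(\R)$.
\end{lemma}

\begin{proof}
Since $c$ commutes with $A$ on $Y(\C)$, it acts on the pair $(X^\circ(\C),\calL)$, and linearly on $V\simeq H^1(X^\circ(\C),\calL)$. We are in characteristic $2$ and $\dim V=2$. So either $c$ acts trivially on $V$, or it is not a scalar and $V$ is free over $\F_{16}[\langle c\rangle]$. Hence $\rho_Y(c)=1$ if and only if $H^2(\langle c\rangle,V)\neq0$.

The cohomology of $\calL$ is concentrated in degree $1$, so $H^2(\langle c\rangle,V)$ is the equivariant cohomology group $H^3_{\langle c\rangle}(X^\circ(\C),\calL)$. The action is free away from the real points, and the quotient has dimension $2$. So the equivariant cohomology of the pair $(X^\circ(\C),X^\circ(\R))$ vanishes in degrees at least $3$. Finally, $c$ acts trivially on the stalks at real points, since $\F_{16}^\times$ has odd order. Therefore
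\[
H^2(\langle c\rangle,V)\simeq H^3_{\langle c\rangle}(X^\circ(\R),\calL)\simeq H^0(X^\circ(\R),\calL)\oplus H^1(X^\circ(\R),\calL).
\]
A component contributes to the right side if and only if $\calL$ is trivial on it.
\end{proof}

\begin{prop}\label{prop:one}
For every triple $(E',C,R)$ over $\R$, the cover $Y=Y(E',C,R)$ has $\rho_Y(c)\neq1$.
\end{prop}

\begin{proof}
We may assume that $\rho_Y(c)\in S$. Since $c$ inverts $\mu_3$, it then inverts $A$. Replace the real structure $c$ on $Y$ by $c\iota$. This does not change the action on $V$, and the new real structure commutes with $A$. For it, the two branch points are complex conjugates, and $C$ consists of real points. As $C$ has odd order, it lies in the identity component of $E'(\R)$, and $E'(\R)\to E(\R)$ is surjective. So the preimage in $E'(\C)$ of each component of $X^\circ(\R)=E(\R)$ is a connected cover of degree $5$. Hence $\calL$ is nontrivial on each component, and Lemma~\ref{lem:real} applies.
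\end{proof}

The family of \S\ref{sec:geometry} therefore contains no totally real fields, and we need another one.

\subsection{Covers of genus 2 curves}

Let $A\leq E_0(\Q(\sqrt5))$ be the cyclic group of order $15$ generated by $(1,2)$ and $(0,\sqrt5)$. Conjugation on $\Q(\sqrt5)$ acts on $A$ as multiplication by $11$, which has order $2$ in $(\Z/15\Z)^\times/\{\pm1\}$. Write $E=E_0/A$ as $y^2=g(x)$, where $g\in\Q[x]$ is a monic cubic with roots $e_1,e_2,e_3$. Put
\begin{equation}\label{eqn:phi}
D_t(z)=(z-t)g'(z)-2g(z),\qquad\varphi_t(z)=z-\frac{(z-t)g(z)}{D_t(z)},
\end{equation}
and $\varphi_\infty=z-g/g'$. Let $X_t$ be the smooth projective model of $y^2=g(\varphi_t(z))$, with the map $\pi_t\colon X_t\to E$ given by $(z,y)\mapsto(\varphi_t(z),y)$.

Let $\calH$ be the Hurwitz space of connected covers $X\to E(\C)$ of degree $3$ with simple branching over two distinct points. Such a curve $X$ has genus $2$. The normalization used in the next proof is standard \cite{Kuhn}.

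\begin{lemma}\label{lem:cubic}
After composition with a translation of $E$, every cover in $\calH$ is isomorphic to $\pi_t$ for some $t\in\PP^1(\C)$. The translation and the parameter $t$ can be chosen to depend continuously on the cover. Moreover, $\pi_t\in\calH$ for all but finitely many $t$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to E$ lie in $\calH$, and let $\jmath$ be the hyperelliptic involution of $X$. The map $\pi+\pi\jmath$ factors through $\PP^1$, so it is constant. After a translation, unique up to $E[2]$, we have $\pi\jmath=-\pi$. The ramification index at a Weierstrass point is then odd, hence equal to $1$. So each fiber over $E[2]$ contains one or three of the six Weierstrass points, and exactly one fiber contains three. There is a unique translation for which this is the fiber over $O$.

Now $\pi$ induces a map $\varphi\colon X/\jmath\to E/\{\pm1\}$ of degree $3$ with a double point over each $e_i$. Let $z$ be the unique coordinate on $X/\jmath$ that puts these double points at $z=e_i$. Write $\varphi=D^*/D$ with $D^*,D$ coprime of degree at most $3$. As $\varphi(e_i)=e_i$, we have $zD-D^*=gl$ with $l=l_1z+l_0\neq0$. The conditions $\varphi'(e_i)=0$ say that $D(e_i)=g'(e_i)l(e_i)$. Hence $D=g'l+\gamma g$ for a constant $\gamma$. Comparing coefficients of $z^4$ in $zD-D^*=gl$ gives $\gamma=-2l_1$. So $\varphi=\varphi_t$, where $t$ is the zero of $l$. Finally, $X$ is the normalized fiber product of $\varphi$ and $E\to\PP^1$, so $\pi\simeq\pi_t$.

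All normalizations were unique, so they vary continuously. The condition $\pi_t\in\calH$ is constructible. It holds for infinitely many $t$, since the difference of the two branch points of a cover in $\calH$ can be any nonzero point of $E$.
\end{proof}

For $\pi_t\in\calH$, let $Y_t=X_t\times_EE_0$. The map $\pi_t$ is ramified and has prime degree, so it factors through no isogeny of degree greater than $1$. Hence $Y_t$ is connected. With the translations by $A$ and the involution $\iota=(\jmath,-1)$, it is a dihedral cover with $X^\circ=X_t$. Its local system $\calL$ is pulled back from $E$.

\begin{prop}\label{prop:monodromy2}
Over $\C$, the family $Y_t$ has monodromy group $S$ on $\PP(V)$.
\end{prop}

\begin{proof}
Moving a cover by a loop of translations of $E$ acts on $H^1(X,\calL)$ by a scalar. By Lemma~\ref{lem:cubic}, it therefore suffices to obtain $S$ from loops in $\calH$. For $v\in\C\smallsetminus\{0,1,9\}$, consider
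\[
\xi_v(z)=\frac{z^2(z-v)}{z-1}.
\]
Its critical points other than $0$ and $\infty$ are the roots of $2z^2-(v+3)z+2v$, whose discriminant is $(v-1)(v-9)$. They give two distinct simple branch points in $\C^\times$.

Let $v$ run over a compact connected graph that carries the fundamental group of $\C\smallsetminus\{0,1,9\}$. Choose a closed annulus $Z\subseteq\C^\times$ centered at $0$ whose interior contains all the resulting branch points. Glue the two boundary circles of $Z$ to form a torus. Identify this torus with $E(\C)$, preserving orientation, so that the monodromy $\alpha$ of $\calL$ along the glued circle has order $15$. This is possible because some primitive class in $\pi_1(E)$ maps to a generator of $A$.

The surface $\Sigma_v=\xi_v^{-1}(Z)$ is a deformation retract of $\PP^1\smallsetminus\{0,v,1,\infty\}$. Over each boundary circle of $Z$ it has one circle of degree $1$ and one of degree $2$. Gluing the circles of equal degree, compatibly with the gluing of $Z$, gives a cover in $\calH$. There are two ways to glue the circles of degree $2$. So every loop in the commutator subgroup of the fundamental group of the graph gives a loop in $\calH$.

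By \eqref{eqn:cut}, such a loop acts on $\PP H^1(X,\calL)\simeq\PP H^1(\Sigma_v,\calL)$ by pushing the puncture $v$. The local monodromies at $0,v,\infty,1$ are $\alpha^2,\alpha,\alpha^{-2},\alpha^{-1}$. Since $\alpha^3\neq1$ and $\alpha$ has order $15$, Lemma~\ref{lem:sphere} shows that these loops generate $S$.
\end{proof}

\subsection{Totally real fields}

\begin{prop}\label{prop:interval}
There is a nonempty open interval of real $t$ for which $\rho_{Y_t}(c)=1$.
\end{prop}

\begin{proof}
The cubic $f$ is positive for $x\geq0$ and has its local minimum there, so it has only one real root. Since $E[2]\simeq E_0[2]$, the same holds for $g$, and $E(\R)$ is a circle. The formulas \eqref{eqn:phi} are compatible with a simultaneous translation of $x$, $z$, and $t$. Working over $\R$, we may thus suppose that
\[
g(z)=z(z^2+g_1z+g_0),\qquad g_1^2<4g_0.
\]
Expanding \eqref{eqn:phi} gives
\[
\varphi_t(z)=-\frac{z^2\bigl((g_1+2t)z+2g_0+tg_1\bigr)}{D_t(z)}.
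\]
The cubic $D_t$ is monic, with $D_0=z^3-g_0z$ and $D_t(0)=-tg_0$. For small $t<0$, it therefore has simple real roots $z_1<0<z_2<z_3$, with $z_2$ near $0$ and $z_3$ near $\sqrt{g_0}$. It is negative on $(z_2,z_3)$. The linear factor of the numerator is positive on $[z_2,z_3]$ for small $t$, because $2g_0>|g_1|\sqrt{g_0}$.

Hence $\varphi_t>0$ on $(z_2,z_3)$, with simple poles at both ends. The points of $X_t$ above $[z_2,z_3]$ thus form a component of $X_t(\R)$. Its image in the circle $E(\R)$ misses the point $(0,0)$, so $\calL$ is trivial on it. All points of $A$ are real, so Lemma~\ref{lem:real} gives $\rho_{Y_t}(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:17T7}\textup{(c)}]
We saw in \S\ref{sec:real} that only $1$, $5$, and $17$ are possible. The fields constructed in part (b) give $5$ real places when $F$ is imaginary. By Proposition~\ref{prop:one}, they give one real place when $F$ is real.

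For the last case, regard $Y_t$ as a dihedral cover over $\Q(t)$. The projection of $\rho_{Y_t}$ to $C_4$ is the quadratic character of $\Q(\sqrt5)$. By Proposition~\ref{prop:monodromy2}, the image is $G$ over $\Q(t)$, and it is $S$ over $M(t)$ for every number field $M\supseteq\Q(\sqrt5)$. Hilbert subsets of $\Q$ are dense in $\R$ \cite[Chapter~3]{Serre}. So for each such $M$, there is a rational $t$ in the interval of Proposition~\ref{prop:interval} at which both images are preserved. The resulting $G$-extension $L$ of $\Q$ is totally real, and $L\cap M=\Q(\sqrt5)$. Enlarging $M$ successively gives infinitely many such extensions, and hence infinitely many totally real fields of degree $17$ with group $G$.
\end{proof}

\end{document}
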